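\documentclass[a4paper,USenglish]{llncs}

\usepackage[inline]{enumitem}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tp}{\mathit{top}}
\newcommand{\tape}{\mathit{tape}}
\newcommand{\rl}[1]{\textsf{[#1]}}

\title{A Coinductive Approach to Deciding Equivalence between Multitape
  Pushdown Automata and Multitape Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We show that it is decidable whether a deterministic pushdown
  automaton with several input tapes is equivalent to a given
  deterministic, unambiguous or field-weighted multitape finite
  automaton. This extends the theorem of Harju and Karhum\"aki by
  allowing a stack on one side. The proof folds an infinite coinductive
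  argument into finitely many linear maps over a division ring, and it
  shows that inequivalent machines differ on an input of singly
  exponential length.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We give an algorithm that compares a pushdown automaton with a finite
automaton when both have several one-way input tapes. Such a machine
accepts a set of tuples of words. Its state determines which tape it
reads next, so the order in which the tapes are read may depend on the
input and on the stack.

With one tape, the comparison is done by a product
construction~\cite{GG66}. With two or more tapes there is no such
construction, because one machine can be arbitrarily far ahead on one
tape and arbitrarily far behind on another. In fact, inclusion is
undecidable already for deterministic two-tape finite
automata~\cite{RS59,FR68}.

\begin{example}\label{ex:intro}
  Consider the relation $\{(x^j\#,\,y^j\$)\mid j\ge 0\}$. A finite
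  automaton accepts it by reading the two tapes alternately. A pushdown
  automaton accepts it by reading all of the first tape while pushing,
  and then all of the second tape while popping. The second machine
  reaches infinitely many pairwise inequivalent configurations. Hence no
  map from its configurations to the states of the first machine
  witnesses their equivalence.
\end{example}

We attach to each stack a vector of formal power series, with one entry
for each control state. Over a suitable division ring, these infinitely
many vectors lie in a space of finite dimension, and pushing a symbol
acts linearly on them. It is therefore enough to check the proof
obligations on a basis. A guardedness condition makes this circular
argument sound.

\paragraph{Contributions}
\begin{enumerate*}
\item We introduce finite \emph{circular certificates} for the behaviour
  of a deterministic multitape pushdown automaton, and we prove that
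  guarded certificates are sound (Theorem~\ref{th:sound}).
\item We prove that if such an automaton, with $n$ states and $k$ tapes,
  differs from a weighted finite automaton with $s$ states, then they
  differ on a tuple of total length at most $s\cdot 2^{O(kn^2)}$
  (Theorem~\ref{th:main} and Lemma~\ref{lem:diam}). This holds over
  every field, and an exponential dependence on $n$ is unavoidable.
\item We deduce that equivalence with a deterministic, unambiguous or
  $\mathbb{Q}$-weighted multitape finite automaton is decidable, in
  \textsc{coNExpTime}. For one-counter automata with a fixed number of
  tapes it is in \textsc{coNP} (Theorem~\ref{th:dec}).
\end{enumerate*}

We do not settle the equivalence problem for \emph{two} deterministic
multitape pushdown automata, which to our knowledge remains open. For
that problem we obtain only a procedure that terminates whenever one of
the two machines is equivalent to some weighted finite automaton
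(Corollary~\ref{cor:two}).

\paragraph{Related Work}
Multitape finite automata go back to Rabin and Scott~\cite{RS59}, and
multitape pushdown automata were studied by Harrison and
Ibarra~\cite{HI68}. Bird decided equivalence of deterministic finite
automata with two tapes~\cite{Bird73}. Harju and
Karhum\"aki~\cite{HK91} solved the problem for any number of tapes by
running the dimension argument for weighted automata~\cite{Sch61} over a
Malcev--Neumann division ring. We take the use of this division ring
from them, and our Lemma~\ref{lem:gap} is a matrix form of their bound
on the length of a counterexample. For a fixed number of tapes,
Worrell~\cite{Wor13} gave a randomized polynomial-time algorithm, and
Arvind, Chatterjee and Mukhopadhyay~\cite{ACM24} gave a deterministic
one. In all these equivalence results both machines are finite.

With one input tape, equivalence is decidable for deterministic
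one-counter automata~\cite{VP75}, for deterministic pushdown
automata~\cite{Sen01,Sti02}, and for deterministic pushdown
transducers~\cite{Sen99}. S\'enizergues's proofs also rest on linear
dependence between series. However, the two machines there read the same
input letter at the same time, which cannot be arranged in our setting.
We know of no earlier decision procedure for the problem treated here.

Finite sets of equations that prove themselves are a classical tool for
equivalence problems~\cite{Cou83}. Linear spans have been used to
summarize the runs of recursive programs in program
analysis~\cite{MS04}. Our certificates combine these two ideas.

\paragraph{Paper Structure}
Section~\ref{sec:automata} defines the machines and their series.
Section~\ref{sec:series} states the facts about rational series that we
need. Section~\ref{sec:proving} introduces certificates and the length
bound, and Section~\ref{sec:algorithms} derives the algorithms. All
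proofs are in the Appendix.

\section{Multitape Automata: Series Semantics}
\label{sec:automata}

Fix a field $F$ and pairwise disjoint nonempty finite alphabets
$\Sigma_1,\ldots,\Sigma_k$, where $k\ge1$. Let
$\M=\Sigma_1^*\times\cdots\times\Sigma_k^*$, with componentwise
concatenation and unit $1$. We identify a letter of $\Sigma_i$ with the
tuple that has this letter on tape $i$ and is empty elsewhere. Thus
letters of different tapes commute. The total length of $w\in\M$ is
written $|w|$.

A \emph{series} is a function $f:\M\to F$, written $\sum_w f(w)\,w$.
Series are added pointwise and multiplied by convolution. The
\emph{residual} of $f$ by $u\in\M$ is the series $u^{-1}f$ given by
$(u^{-1}f)(w)=f(uw)$.

\begin{definition}[Multitape Pushdown Automaton]
  A \emph{deterministic $k$-tape pushdown automaton} $\A$ has a finite
  set of states $Q$, an initial state $q_0$, and a finite stack alphabet
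  $\Gamma$. A \emph{configuration} is a pair
  $(p,\alpha)\in Q\times\Gamma^*$, with the top of the stack on the
  left. Each state is of exactly one of the following kinds.
  \begin{itemize}
  \item A \emph{read state} $p$ has a tape $\tape(p)$. For each
    $x\in\Sigma_{\tape(p)}$ there is a step from $(p,\alpha)$ to
    $(\delta(p,x),\alpha)$, labelled $x$.
  \item A \emph{push state} $p$ has a symbol $a\in\Gamma$. There is a
    step from $(p,\alpha)$ to $(\delta(p),a\alpha)$, labelled $1$.
  \item A \emph{pop state} $p$ has a step from $(p,a\alpha)$ to
    $(\delta(p,a),\alpha)$, labelled $1$. There is no step from
    $(p,\varepsilon)$. Some pop states are marked \emph{final}.
  \item A \emph{reject state} has no steps.
  \end{itemize}
  The label of a run is the product of the labels of its steps. A run is
  \emph{accepting} if it ends in $(p,\varepsilon)$ with $p$ final.
\end{definition}

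Endmarkers are ordinary letters. A machine in the usual format is put
into this form by splitting its transitions, and by making it finish its
tapes and empty its stack before it accepts. For fixed $k$ the
translation is polynomial. Our bounds refer to the form above, and we
write $n=|Q|$.

Let $\lambda(\gamma)$ be the characteristic series of the set of labels
of accepting runs from the configuration $\gamma$. The \emph{behaviour}
of $\A$ is $\sem{\A}=\lambda(q_0,\varepsilon)$. A configuration is
\emph{reachable} if some run leads to it from $(q_0,\varepsilon)$. A
state $p$ is \emph{dead} if it is a reject state, or if there is an
infinite run from $(p,\varepsilon)$ that visits no read state.

\begin{example}\label{ex:pda}
  The pushdown automaton of Example~\ref{ex:intro} has states
  $r,a,d,d',e,z$, of which $r$ is initial. State $r$ reads the first
  tape, with $\delta(r,x)=a$ and $\delta(r,\#)=d$. State $a$ pushes a
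  symbol, also called $a$, and $\delta(a)=r$. State $d$ reads the second
  tape, with $\delta(d,y)=d'$ and $\delta(d,\$)=e$. States $d'$ and $e$
  pop, with $\delta(d',a)=d$ and $\delta(e,a)=z$. Only $e$ is final, and
  $z$ rejects.
\end{example}

\begin{definition}[Local Equations]\label{def:local}
  The \emph{local equations} for a function $\mu$ on the reachable
  configurations are the following, whenever the configuration on the
  left is reachable:
  \begin{align*}
    \mu(p,\alpha)&=\textstyle\sum_{x\in\Sigma_{\tape(p)}}
                   x\,\mu(\delta(p,x),\alpha)
      &&\text{if $p$ reads},\\
    \mu(p,\alpha)&=\mu(\delta(p),a\alpha) &&\text{if $p$ pushes $a$},\\
    \mu(p,a\alpha)&=\mu(\delta(p,a),\alpha) &&\text{if $p$ pops},\\
    \mu(p,\varepsilon)&=\text{$1$ if $p$ is final and $0$ otherwise}
      &&\text{if $p$ pops},\\
    \mu(p,\alpha)&=0 &&\text{if $p$ is dead}.
  \end{align*}
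\end{definition}

\begin{lemma}\label{lem:unfold}
  The function $\lambda$ satisfies the local equations. If a run
  labelled $u$ leads from $\gamma$ to $\gamma'$, then
  $\lambda(\gamma')=u^{-1}\lambda(\gamma)$.
\end{lemma}

\begin{definition}[Rational Series and Size]
  A \emph{system of dimension $s$} is an equation $g=\varphi+Xg$, where
  $\varphi\in F^s$ and $X$ is an $s\times s$ matrix whose entries are
  $F$-linear combinations of letters. Its unique solution in series is
  $g=\sum_{d\ge0}X^d\varphi$. A column vector of series \emph{has size at
    most $s$} if it equals $Jg$, where $J$ is a matrix over $F$ and $g$
  solves a system of dimension at most $s$. A series is \emph{rational}
  if, as a vector with one entry, it has size at most $s$ for some $s$.
\end{definition}

The series of size at most $s$ are the behaviours of $F$-weighted
$k$-tape finite automata with at most $s$ states. In particular, the
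characteristic series of the relation accepted by a deterministic or
unambiguous $k$-tape finite automaton with $s$ states has size at
most~$s$. Here every transition reads one letter, and \emph{unambiguous}
means that each tuple labels at most one accepting run.

\section{Rational Series in a Division Ring}
\label{sec:series}

The ring of series embeds in a division ring $\K$, which we recall in
Appendix~\ref{app:prelim}. This ring has a valuation
$\nu:\K\to\mathbb{Z}\cup\{\infty\}$. For a nonzero series $f$, the value
$\nu(f)$ is the least length of a tuple $w$ with $f(w)\ne0$. For a vector
or a matrix, $\nu$ denotes the minimum over the entries.

\emph{All vector spaces are right vector spaces}: scalars multiply
column vectors on the right. The local equations multiply by letters on
the left, so their homogeneous parts are linear conditions.

\begin{lemma}\label{lem:residual}
  If $f$ has size at most $s$, then $u^{-1}f$ has size at most
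  $s(|u|+1)^k$.
\end{lemma}

The next lemma says that independent vectors of small size cannot be
close to dependent.

\begin{lemma}[Gap]\label{lem:gap}
  Let $E$ be a matrix of series with $r$ columns, each of size at most
  $S$. If the columns are linearly independent over $\K$, then
  \[\nu(Ec)\le\nu(c)+rS\qquad\text{for every nonzero }c\in\K^r.\]
  In particular, a series $f$ of size at most $S$ with $\nu(f)>S$ is
  zero.
\end{lemma}

\section{Proving Equivalence}
\label{sec:proving}

A coinductive proof of $\sem{\A}=f$ assigns a series to every reachable
configuration, gives $f$ to the initial one, and checks the local
equations. Such a proof is infinite. We first describe the reachable
configurations, then represent the proof by finite data, and finally
construct these data from agreement on short inputs.

\subsection{Reachable Configurations}

A \emph{level run} from $p$ to $q$ is a run from $(p,\varepsilon)$ to
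$(q,\varepsilon)$. It can be replayed on top of any stack. An
\emph{entry state} is either $q_0$ or a state $\delta(p)$, where $p$ is a
push state that occurs in a reachable configuration.

\begin{definition}[Diameter]
  The \emph{diameter} of $\A$ is the least integer $D\ge1$ such that,
  whenever there is a level run from an entry state $p$ to a state $q$,
  there is one whose label has length at most $D$.
\end{definition}

We call $\A$ a \emph{one-counter automaton} if there are symbols $a$ and
$\bot$ such that every reachable nonempty stack has the form $a^j\bot$.

\begin{lemma}\label{lem:diam}
  We have $D\le2^{n^2}$. For a one-counter automaton, $D\le n^3$.
\end{lemma}

For the rest of this section we assume that \emph{each push state pushes
  its own name}, so that $\Gamma$ is the set of push states. A pop state
can recover the original symbol from this name. The change preserves
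$n$, $D$ and $\sem{\A}$.

Let $\tp(a\alpha)=a$, and let $\tp(\varepsilon)$ be a new symbol
$\circ$. For $a\in\Gamma$, let $Q_a$ be the set of states reached by
level runs from $\delta(a)$. Let $Q_\circ$ be the set of states reached
by level runs from $q_0$. A stack is \emph{live} if it occurs in a
reachable configuration, and we put
$T=\{\tp(\alpha)\mid\alpha\text{ is live}\}$.

\begin{lemma}\label{lem:reach}
  A stack $a\alpha$ is live iff $\alpha$ is live and
  $a\in Q_{\tp(\alpha)}$. For a live stack $\alpha$, the configuration
  $(p,\alpha)$ is reachable iff $p\in Q_{\tp(\alpha)}$. In that case it
  is reached by a run whose label has length at most $D(|\alpha|+1)$.
\end{lemma}

A function $\mu$ from reachable configurations to $\K$ is therefore the
same as a family of vectors $\mu(\alpha)\in\K^{Q_{\tp(\alpha)}}$ indexed
by the live stacks, where $\mu(\alpha)[p]=\mu(p,\alpha)$. We use both
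notations.

\subsection{Circular Certificates}

\begin{definition}[Circular Certificate]
  A \emph{certificate} for $\A$ consists of a subspace
  $W_b\subseteq\K^{Q_b}$ for each $b\in T$, a linear map
  $\Phi_{a,b}:W_b\to W_a$ for each $b\in T$ and $a\in\Gamma\cap Q_b$, and
  a vector $v_0\in W_\circ$. The conditions of Figure~\ref{fig:cert} must
  hold for all $b\in T$ and $v\in W_b$. The \emph{value} of the
  certificate is $v_0[q_0]$.
\end{definition}

\begin{figure}[t]
\begin{align*}
\rl{read}\quad
  &v[p]=\textstyle\sum_{x\in\Sigma_{\tape(p)}}x\,v[\delta(p,x)]
  &&\text{for read states }p\in Q_b\\
\rl{push}\quad
  &v[a]=(\Phi_{a,b}v)[\delta(a)]
  &&\text{for }a\in\Gamma\cap Q_b\\
\rl{pop}\quad
  &(\Phi_{a,b}v)[p]=v[\delta(p,a)]
  &&\text{for }a\in\Gamma\cap Q_b\text{ and pop states }p\in Q_a\\
\rl{halt}\quad
  &v_0[p]=\text{$1$ if $p$ is final, else $0$}
  &&\text{for pop states }p\in Q_\circ\\
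\rl{dead}\quad
  &v[p]=0
  &&\text{for dead states }p\in Q_b
\end{align*}
\caption{\label{fig:cert}The Conditions on a Circular Certificate}
\end{figure}

By Lemma~\ref{lem:reach}, all the spaces and coordinates mentioned here
exist. Every condition other than \rl{halt} is linear in $v$, so it only
has to be checked on a basis of $W_b$. These conditions alone do not
determine the value.

\begin{example}
  Take one tape with one letter $x$. Let the initial state $r$ read $x$
  and move to $a$, and let $a$ push and return to $r$. Then
  $\sem{\A}=0$. Order the coordinates as $(r,a)$, and put $v_0=(x,1)$ and
  $W_\circ=W_a=v_0\K$. Let both maps send $v_0c$ to $v_0x^{-1}c$. This is
  a certificate with value $x$. Each push cancels the letter that has
  just been read, so the circular argument makes no progress.
\end{example}

\begin{definition}[Guardedness]
  A certificate is \emph{guarded} if $\nu(v_0)\ge0$ and
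  $\nu(\Phi_{a,b}v)\ge\nu(v)$ for each of its maps and each $v\in W_b$.
\end{definition}

\begin{theorem}[Soundness]\label{th:sound}
  The value of every guarded certificate for $\A$ is $\sem{\A}$.
\end{theorem}

\begin{example}
  For the automaton of Example~\ref{ex:pda}, order the coordinates as
  $(r,a,d,d',e,z)$. Put $g=(1-xy)^{-1}\#$ and
  \[v_0=(g\$,\ gy\$,\ \$,\ 0,\ 1,\ 0),\qquad
    v_1=(gy,\ gy^2,\ y,\ 1,\ 0,\ 0).\]
  Let $W_\circ=v_0\K$ and $W_a=v_1\K$, with
  $\Phi_{a,\circ}(v_0c)=v_1\$c$ and $\Phi_{a,a}(v_1c)=v_1yc$. This is a
  guarded certificate. Its value is $g\$=\sum_jx^j\#\,y^j\$$, the
  characteristic series of the relation in Example~\ref{ex:intro}.
\end{example}

\subsection{Obtaining a Certificate from Short Inputs}

\begin{theorem}[Length Bound]\label{th:main}
  Let $\A$ be a deterministic $k$-tape pushdown automaton with $n$ states
  and diameter $D$. Let $f$ be a series of size at most $s$, where
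  $s\ge1$. Suppose that $f(w)=\sem{\A}(w)$ for every tuple $w$ of length
  at most
  \[N=3n^2s\,\bigl(D(n+2)^2\bigr)^k.\]
  Then $\A$ has a guarded certificate with value $f$, and hence
  $\sem{\A}=f$.
\end{theorem}

The certificate is built from residuals of $f$ by short tuples. These
residuals approximate the behaviours of the configurations with a short
stack, and their spans stop growing at a stack height of at most
$n(n+1)$. The Gap Lemma is then used twice. It turns approximate local
equations into exact ones, and it shows that the maps $\Phi_{a,b}$ do not
decrease the valuation.

\section{Algorithms}
\label{sec:algorithms}

The algorithm does not compute in $\K$. It only compares the two
machines on the tuples of length at most $N$.

\begin{theorem}\label{th:dec}
  It is decidable in \textsc{coNExpTime} whether a deterministic
  multitape pushdown automaton is equivalent to a given deterministic,
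  unambiguous or $\mathbb{Q}$-weighted multitape finite automaton. The
  number of tapes may be part of the input. For one-counter automata with
  a fixed number of tapes, the problem is in \textsc{coNP}.
\end{theorem}

\begin{corollary}\label{cor:two}
  There is a procedure that tests two deterministic multitape pushdown
  automata for equivalence, never gives a wrong answer, and terminates
  whenever they are inequivalent or one of their behaviours is rational
  over $\mathbb{Q}$.
\end{corollary}

The length bound cannot be made subexponential in $n$. A pushdown
automaton with $O(m)$ states accepts the single word $x^{2^m}$, using $m$
procedures that each call the previous one twice. It agrees with the zero
series on all shorter words.

The hypothesis on the finite automaton is also needed. For a morphism
$g$, the graph $\{(w,g(w))\mid w\ne\varepsilon\}$ and its complement are
both accepted by deterministic two-tape automata with endmarkers. An
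instance $(g,h)$ of Post's correspondence problem has no solution iff the
union of the two complements is the full relation. By this classical
argument~\cite{RS59,FR68}, equality of the accepted relations becomes
undecidable as soon as the finite automaton may have two accepting runs
on a tuple.

\section{Conclusion and Future Work}

We have decided equivalence between deterministic multitape pushdown
automata and weighted multitape finite automata, with no restriction on
how either machine interleaves its tapes.

The main remaining question is the case of a stack on both sides. Our
proof uses the finite automaton only through simple closure properties
and the Gap Lemma. A computable gap bound for matrices of residuals of a
pushdown behaviour would therefore be a natural next step. We do not know
such a bound, even for one-counter automata with several tapes. The exact
complexity of the problems in Theorem~\ref{th:dec} is also left open.

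\clearpage
\appendix

\section{Preliminaries}
\label{app:prelim}

We use two classical results. First, every free group has a total order
that is invariant under left and right multiplication~\cite{Neu49a}.
Second, if a group $G$ has such an order, then the formal sums
$\sum_{g\in G}c_g\,g$ with $c_g\in F$ and well-ordered support form a
division ring $F((G))$. This is the Malcev--Neumann
theorem~\cite{Neu49b}.

Let $G\supseteq\M$ be the direct product of the free groups on
$\Sigma_1,\ldots,\Sigma_k$. Let $\deg:G\to\mathbb{Z}$ be the homomorphism
that sends each letter to $1$. Order $G$ first by degree, and then
lexicographically using invariant orders on the factors. This order is
invariant on both sides, and we put $\K=F((G))$. The monoid $\M$ is
well-ordered, since its degrees are nonnegative and it has finitely many
elements of each degree. So the series form a subring of $\K$.

For $c\in\K$, let $c_d$ be the part of $c$ supported in degree $d$, and
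let $\nu(c)$ be the least $d$ with $c_d\ne0$, where $\nu(0)=\infty$. Then
\[(cc')_d=\sum_{i+j=d}c_ic'_j,\qquad \nu(cc')=\nu(c)+\nu(c'),\qquad
  \nu(c+c')\ge\min(\nu(c),\nu(c')).\]
The elements supported in degree $0$ form the division ring
$\K_0=F((\ker\deg))$. We use the notation $c_d$ entrywise for vectors.

\section{Proofs of Helper Results}

\begin{lemma}\label{lem:unique}
  Let $\mu$ and $\mu'$ be functions from the reachable configurations to
  $\K$ that satisfy the local equations. If all their values have
  nonnegative valuation, then $\mu=\mu'$.
\end{lemma}
\begin{proof}
  Suppose that $\eta=\mu-\mu'$ is not identically zero. Its values have
  nonnegative valuation, so we can choose $\gamma$ with
  $\nu(\eta(\gamma))$ finite and least. Follow the push and pop steps
  from $\gamma$ for as long as possible. The value of $\eta$ is constant
  along this run.

  Suppose that the run is infinite, and take a configuration $(p,\alpha)$
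  of least stack height on it. The rest of the run never inspects
  $\alpha$, so it gives an infinite run from $(p,\varepsilon)$ without
  read states. Thus $p$ is dead and $\eta(\gamma)=0$, a contradiction.

  If the run ends in a reject state, or in a pop state with empty stack,
  then again $\eta(\gamma)=0$. Otherwise it ends in a configuration
  $(p,\alpha)$ where $p$ reads. Then
  $\eta(\gamma)=\sum_x x\,\eta(\delta(p,x),\alpha)$. By the choice of
  $\gamma$, the right side has valuation at least
  $\nu(\eta(\gamma))+1$, a contradiction.
\qed\end{proof}

\begin{lemma}\label{lem:factor}
  Assume that each push state pushes its own name. For $b\in T$ and
  $a\in\Gamma\cap Q_b$ there is a $Q_a\times Q_b$ matrix of series
  $Y_{a,b}$ such that $\lambda(a\alpha)=Y_{a,b}\,\lambda(\alpha)$ for
  every live stack $\alpha$ with $\tp(\alpha)=b$.
\end{lemma}
\begin{proof}
  Two finite runs that start in the same configuration, cannot be
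  extended, and have the same label are equal. Indeed, a run only
  branches at a read state. There the letter read must be the first
  letter of the label, on the relevant tape, that has not yet been read.

  For $p\in Q_a$ and $q\in Q$, let $Y[p,q]$ be the sum of the labels of
  the level runs from $p$ to a pop state $p'$ with $\delta(p',a)=q$.
  These runs cannot be extended, so their labels are distinct and
  $Y[p,q]$ is a series.

  Let $\alpha$ be live with $\tp(\alpha)=b$. An accepting run from
  $(p,a\alpha)$ splits uniquely into such a level run replayed on top of
  $a\alpha$, the step that pops $a$, and an accepting run from some
  $(q,\alpha)$. Conversely, every such concatenation is an accepting
  run. Distinct accepting runs have distinct labels, so
  \[\lambda(p,a\alpha)=\sum_{q\in Q}Y[p,q]\,\lambda(q,\alpha).\]
  By Lemma~\ref{lem:reach}, $(p,a\alpha)$ is reachable. If
  $Y[p,q]\ne0$, then $(q,\alpha)$ is reachable too, and so $q\in Q_b$. We
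  take for $Y_{a,b}$ the columns of $Y$ indexed by $Q_b$.
\qed\end{proof}

\section{Proofs of Results from the Paper}

\begin{proof}[of Lemma~\ref{lem:unfold}]
  If $p$ reads tape $i$, then the tuples accepted from $(p,\alpha)$ are
  the products $xw$, where $x\in\Sigma_i$ and $w$ is accepted from
  $(\delta(p,x),\alpha)$. Different letters $x$ give disjoint sets,
  since $x$ is the first letter on tape $i$. This proves the first local
  equation, and it also shows that
  $x^{-1}\lambda(p,\alpha)=\lambda(\delta(p,x),\alpha)$.

  The equations for push and pop states are immediate. From a dead state
  there is no accepting run, whatever the stack. The last claim follows
  by induction on the run, because $(uv)^{-1}f=v^{-1}(u^{-1}f)$.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:residual}]
  Write $f=Jg$, where $g=\varphi+\sum_x xB_xg$ and the $B_x$ are matrices
  over $F$. Let $x\in\Sigma_i$, let $v\in\M$, and let $h$ be a series. If
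  tape $i$ of $v$ is empty, then $v^{-1}(xh)=x\,(v^{-1}h)$. If $v=xv'$,
  then $v^{-1}(xh)=v'^{-1}h$. In the remaining case $v^{-1}(xh)=0$.

  Let $\hat g$ be the vector formed by all $v^{-1}g$, where $v$ ranges
  over the componentwise suffixes of $u$. There are at most $(|u|+1)^k$
  such suffixes. The three cases give an equation
  \[\hat g=\hat\varphi+Z\hat g+\hat X\hat g,\]
  where $\hat\varphi$ and $Z$ have entries in $F$, and the entries of
  $\hat X$ are linear combinations of letters. The matrix $Z$ is
  nilpotent, because it only passes from $v$ to shorter suffixes. Hence
  $\hat g=(1-Z)^{-1}\hat\varphi+(1-Z)^{-1}\hat X\hat g$ is a system of
  dimension at most $s(|u|+1)^k$. Finally, $u^{-1}f=J(u^{-1}g)$.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:gap}]
  Take the direct sum of the systems for the $r$ columns. This gives
  $E=J(1-X)^{-1}C$, where $J$ and $C$ are matrices over $F$, and $X$ is
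  an $m\times m$ matrix of linear combinations of letters with $m\le rS$.

  Fix a letter $t$. After multiplying $c$ on the right by a power of $t$,
  we may assume that $\nu(c)=0$. Suppose that $\nu(Ec)>m$. Put
  $z=(1-X)^{-1}Cc$. Then
  \[\nu(z)\ge0,\qquad z=Xz+Cc,\qquad \nu(Jz)>m.\]

  The $m+1$ vectors $z_dt^{-d}$, for $0\le d\le m$, lie in $\K_0^m$. So
  they are linearly dependent over $\K_0$. Choose a relation
  $\sum_{d\le e}z_dt^{-d}\kappa_d=0$ with $e\le m$, $\kappa_d\in\K_0$ and
  $\kappa_e\ne0$. Put
  \[\beta=\sum_{d=0}^{e}t^{-d}\kappa_d\kappa_e^{-1}t^{e}.\]
  The summand with index $d$ has degree $e-d$. Hence $\nu(\beta)=0$,
  $\beta_0=1$, and $(z\beta)_e=0$.

  Now truncate after degree $e$, by setting
  \[\bar z=\sum_{d=0}^{e}(z\beta)_d,\qquad
    \bar c=\sum_{d=0}^{e}(c\beta)_d.\]
  Comparing degrees in $z\beta=Xz\beta+Cc\beta$ gives
  $(z\beta)_d=X(z\beta)_{d-1}+C(c\beta)_d$. Summing over $0\le d\le e$
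  and using $(z\beta)_e=0$, we obtain $\bar z=X\bar z+C\bar c$. Moreover
  $J\bar z=0$, because $\nu(Jz\beta)>m\ge e$ and $J$ has entries in $F$.
  Therefore
  \[E\bar c=J(1-X)^{-1}C\bar c=J\bar z=0.\]
  But $\bar c_0=c_0\ne0$, which contradicts the independence of the
  columns. The last claim of the lemma is the case $r=1$, $c=1$.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:diam}]
  Let $P_0$ be the set of pairs of states joined by an empty run or by
  one read step. Obtain $P_{j+1}$ from $P_j$ by adding the compositions
  of two pairs of $P_j$, and the pairs that arise by surrounding a pair
  of $P_j$ with a push and a matching pop. The union of the $P_j$ is the
  set of pairs joined by a level run. The chain is constant from $j=n^2$
  on. Each pair in $P_j$ is joined by a level run whose label has length
  at most $2^j$. This proves the first bound.

  Now let $\A$ be a one-counter automaton. Take a level run with the
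  fewest steps from an entry state $p$ to a state $q$. Suppose that it
  reaches stack height $n^2$. For each $j\in\{0,\ldots,n^2\}$, consider
  the maximal segment around that moment in which the height is at least
  $j$. These segments are strictly nested, and each is a replayed level
  run. Two of them have the same first state and the same last state.
  Replacing the outer one by the inner one shortens the run, which is
  impossible. So all heights on the run are below $n^2$.

  Since $p$ is an entry state, the run can be replayed from a reachable
  configuration. Hence each stack on it is determined by its height. No
  configuration is repeated, so the run has at most $n^3$ steps.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:reach}]
  We use induction on the stack. The empty stack is live, and the claims
  for it follow from the definitions of $Q_\circ$ and $D$.

  Suppose that a run from $(q_0,\varepsilon)$ ends in $(p,a\alpha)$. Take
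  its last configuration of height $|\alpha|$. The next step is a push,
  and the pushed symbol is never popped. So this configuration is
  $(a,\alpha)$, and the rest of the run after the push is a replayed
  level run from $\delta(a)$ to $p$. Hence $\alpha$ is live and
  $p\in Q_a$, and $a\in Q_{\tp(\alpha)}$ by induction.

  Conversely, let $\alpha$ be live, let $a\in\Gamma\cap Q_{\tp(\alpha)}$,
  and let $p\in Q_a$. By induction, $(a,\alpha)$ is reached with a label
  of length at most $D(|\alpha|+1)$. In particular $\delta(a)$ is an
  entry state. We append the push and a level run from $\delta(a)$ to $p$
  whose label has length at most $D$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:sound}]
  We unfold the certificate. For live stacks, put
  \[\mu(\varepsilon)=v_0,\qquad
    \mu(a\alpha)=\Phi_{a,\tp(\alpha)}\,\mu(\alpha).\]
  This is well defined by Lemma~\ref{lem:reach}, and
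  $\mu(\alpha)\in W_{\tp(\alpha)}$. The conditions of
  Figure~\ref{fig:cert}, taken at $v=\mu(\alpha)$, are exactly the local
  equations for $\mu$. Guardedness gives $\nu(\mu(\alpha))\ge0$ by
  induction on $\alpha$.

  The function $\lambda$ also satisfies the local equations, by
  Lemma~\ref{lem:unfold}, and its values are series.
  Lemma~\ref{lem:unique} gives $\mu=\lambda$. In particular
  $v_0[q_0]=\lambda(q_0,\varepsilon)=\sem{\A}$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
  Put
  \[H=n(n+1),\qquad \ell=D(n+2)^2,\qquad \sigma=s\ell^k.\]
  Thus $N=3n^2\sigma$ and $N-\ell\ge2n^2\sigma$. Call a live stack, or a
  reachable configuration, \emph{short} if its height is at most $H+1$.

  \smallskip\noindent\textit{1. Rational approximations.}
  For each short configuration $\gamma$, use Lemma~\ref{lem:reach} to
  choose the label $u_\gamma$ of a run from $(q_0,\varepsilon)$ to
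  $\gamma$ with
  \[|u_\gamma|+1\le D(H+2)+1\le\ell.\]
  For the initial configuration choose $u_\gamma=1$. Put
  $\rho(\gamma)=u_\gamma^{-1}f$. By Lemma~\ref{lem:residual}, each
  $\rho(\gamma)$ has size at most $\sigma$. Taking direct sums of
  systems, each vector $\rho(\alpha)$ has size at most $n\sigma$.

  By Lemma~\ref{lem:unfold},
  $\rho(\gamma)-\lambda(\gamma)=u_\gamma^{-1}(f-\sem{\A})$. By hypothesis
  $\nu(f-\sem{\A})>N$. Therefore
  \begin{equation}\label{eq:approx}
    \nu\bigl(\rho(\gamma)-\lambda(\gamma)\bigr)>2n^2\sigma
    \qquad\text{for every short }\gamma.
  \end{equation}

  \smallskip\noindent\textit{2. The approximations satisfy the local
    equations exactly.}
  Take a local equation that involves only short configurations. Let
  $\theta$ be the difference of its two sides, evaluated at $\rho$. Since
  $\lambda$ satisfies the equation, \eqref{eq:approx} gives
  $\nu(\theta)>2n^2\sigma$.

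  For the equation of a read state, $\theta$ has size at most
  $n\sigma+1$: we add to the system for $\rho(\alpha)$ one unknown, equal
  to $\sum_xx\,\rho(\delta(p,x),\alpha)$. For every other equation,
  $\theta$ is a difference of two series of size at most $\sigma$, since
  a constant has size at most $1$. In all cases $\theta$ has size at most
  $2n^2\sigma$. Lemma~\ref{lem:gap} gives $\theta=0$.

  \smallskip\noindent\textit{3. The spaces and the maps.}
  For $b\in T$ and $0\le h\le H+1$, let $W_b^h\subseteq\K^{Q_b}$ be the
  span of the vectors $\rho(\alpha)$, where $\alpha$ is live,
  $\tp(\alpha)=b$ and $|\alpha|\le h$. These spaces increase with $h$,
  and the sum of their dimensions over $b\in T$ is at most
  $|T|\,n\le H$. So there is an $h\le H$ such that $W_b^h=W_b^{h+1}$ for
  all $b$. Put $W_b=W_b^h$ and $v_0=\rho(\varepsilon)$.

  For each $b\in T$, choose live stacks $\alpha_1,\ldots,\alpha_r$ with
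  top $b$ and height at most $h$ such that
  $\rho(\alpha_1),\ldots,\rho(\alpha_r)$ is a basis of $W_b$. Here
  $0\le r\le n$. For $a\in\Gamma\cap Q_b$, the stacks $a\alpha_i$ are
  live by Lemma~\ref{lem:reach}, and they are short. Define the linear
  map $\Phi_{a,b}$ by
  \[\Phi_{a,b}\,\rho(\alpha_i)=\rho(a\alpha_i)\qquad(1\le i\le r).\]
  Its image lies in $W_a^{h+1}=W_a$.

  At $v=\rho(\alpha_i)$, the conditions \rl{read}, \rl{push}, \rl{pop}
  and \rl{dead} are local equations for $\rho$ on short configurations.
  They hold by Step~2, and by linearity they hold on all of $W_b$. The
  condition \rl{halt} also holds by Step~2. So we have a certificate, and
  its value is $\rho(q_0,\varepsilon)=f$.

  \smallskip\noindent\textit{4. Guardedness.}
  The entries of $v_0$ are series, so $\nu(v_0)\ge0$. Fix $a$ and $b$ as
  in Step~3. Let $E$ be the matrix with columns $\rho(\alpha_i)$, and let
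  $E'$ be the matrix with columns $\rho(a\alpha_i)$. Let $Y=Y_{a,b}$ be
  given by Lemma~\ref{lem:factor}. We have $\nu(Y)\ge0$ and
  $\lambda(a\alpha_i)=Y\lambda(\alpha_i)$. So \eqref{eq:approx} gives
  \[\nu(E'-YE)>2n^2\sigma.\]

  Let $v=Ec$ be a nonzero element of $W_b$. The matrix $E$ has at most
  $n$ columns, they are independent, and each has size at most $n\sigma$.
  Lemma~\ref{lem:gap} gives $\nu(c)\ge\nu(v)-n^2\sigma$. Now
  \[\Phi_{a,b}v=E'c=Yv+(E'-YE)c,\]
  and both summands on the right have valuation at least $\nu(v)$. The
  certificate is therefore guarded, and Theorem~\ref{th:sound} gives
  $f=\sem{\A}$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:dec}]
  Take $F=\mathbb{Q}$, and let $f$ be the behaviour of the finite
  automaton. A deterministic or unambiguous automaton is read as a
  weighted one with weights $0$ and $1$. In these two cases,
  $f=\sem{\A}$ says that the machines accept the same relation.

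  Compute $N$ as in Theorem~\ref{th:main}, with $D$ replaced by its upper
  bound from Lemma~\ref{lem:diam}. The machines are inequivalent iff they
  differ on a tuple $w$ with $|w|\le N$. Guess such a tuple. It has at
  most $(N+1)^k$ componentwise suffixes.

  The coefficient $f(w)$ is computed by dynamic programming over these
  suffixes. After clearing denominators, the bit lengths are polynomial
  in $N$ and the input size. To find $\sem{\A}(w)$, store the unread
  suffix in the state of $\A$. This gives a pushdown system with at most
  $n(N+1)^k$ states, and reachability in a pushdown system is decidable
  in polynomial time~\cite{BEM97}.

  The total time is polynomial in the input size and $(N+1)^k$. This is
  singly exponential in general, because $N=s\cdot2^{O(kn^2)}$. It is
  polynomial for one-counter automata with fixed $k$, because then
  $D\le n^3$.
\qed\end{proof}

\begin{proof}[of Corollary~\ref{cor:two}]
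  Run two enumerations in parallel. The first looks for a tuple that is
  accepted by exactly one of the two machines, and then answers ``no''.
  The second goes through the $\mathbb{Q}$-weighted finite automata and
  compares each with both machines, using Theorem~\ref{th:dec}. It
  answers ``yes'' when it finds one that is equivalent to both. Either
  answer is correct. The first enumeration succeeds if the machines are
  inequivalent. The second succeeds if they are equivalent and their
  common behaviour is rational.
\qed\end{proof}

\end{document}
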